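# A short proof of better bounds for noncrossing covering paths and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every set of $n$ points in the plane is covered by a noncrossing polygonal path with at most $\lfloor 3n/4\rfloor+2$ edges. This implies Biniaz's bound $\lceil 21n/22\rceil-1$ and improves the later bound $\lceil 6n/7\rceil$ of Akitaya et al. The proof needs no convex hulls, no Erdős–Szekeres theorem, no enumeration of point configurations and no general position assumption. The same idea gives noncrossing covering trees with $\lfloor 2n/3\rfloor+1$ edges and perfect rainbow polygons with at most $4k/3+2$ edges.

## 1. Introduction

A *covering path* for a finite set $P\subset\mathbb R^2$ is a polygonal path that contains $P$. Its vertices may be anywhere in the plane. A *covering tree* is defined in the same way. A path or tree is *noncrossing* if its edges meet only at common endpoints. Let $\pi(n)$ and $\tau(n)$ be the least numbers of edges that suffice for a noncrossing covering path and tree, respectively, of every $n$-point set.

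For a $k$-colored point set with no three points collinear, a *perfect rainbow polygon* is a simple polygon that contains exactly one point of each color in its interior or on its boundary. Let $\rho(k)$ be the least number of edges that always suffices for such a polygon.

### Previous results

Dumitrescu, Gerbner, Keszegh and Tóth [3] proved that $\pi(n)\le(1-c)n$ for a tiny constant $c>0$. The main theorem of Biniaz [2, Theorem 1] is the following.

> Every set of $n$ points in the plane has a noncrossing covering path with at most $\lceil 21n/22\rceil-1$ edges, and such a path can be computed in $O(n\log n)$ time.

His proof finds a 5-cup or 5-cap by the Erdős–Szekeres theorem and routes the path through convex regions around it. It has several cases and a separate argument for collinear points.

To our knowledge, the best previous bound and the simplest previous proof are those of Akitaya et al. [1], who show that $\pi(n)\le\lceil 6n/7\rceil$. They scan six or seven points at a time and treat about fifteen configurations up to symmetry. For collinear points they refer to the argument of [2].

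Biniaz also proved $\tau(n)\le\lceil 4n/5\rceil$ and $\rho(k)\le\lceil 7k/5\rceil+6$, improving bounds from [3] and from Flores-Peñaloza et al. [4]. The known lower bounds are $\pi(n)\ge(5n-4)/9$ and $\tau(n)\ge(9n-4)/17$ [3], and $\rho(k)\ge 20k/19-O(1)$ [4].

### New results

**Theorem 1.** *Every set of $n$ points in the plane has a noncrossing covering path with at most $\lfloor 3n/4\rfloor+2$ edges. It can be computed in $O(n\log n)$ time.*

This gives Biniaz's theorem for every $n$. For $n\ge22$ we have $3n/4+2\le 21n/22-1$. For $n\le21$ his bound equals $n-1$, which is attained by joining the points in lexicographic order.

The method also improves the other two bounds of [2].

**Theorem 2.** *Every set of $n$ points in the plane has a noncrossing covering tree with at most $\lfloor 2n/3\rfloor+1$ edges. It can be computed in $O(n\log n)$ time.*

**Theorem 3.** *For $k\ge2$, every $k$-colored set of $n$ points with no three collinear has a perfect rainbow polygon with at most $2\lfloor 2k/3\rfloor+2$ edges. It can be computed in $O(n\log n)$ time.*

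Running times refer to the real RAM. No result from the literature is used in the proofs.

### The idea

Any four points $a,b,c,d$, in left-to-right order, are covered by three edges: a vertical ray through $a$, a segment of the line $bc$, and a vertical ray through $d$. Two rays that point the same way can be joined at no cost by tilting them until they meet far away. It remains to pair up the rays without crossings.

Grouping the points from left to right is common to [1–4]. A single far-away vertex is used in [2, 3] to close a path into a cycle, and vertices at infinity appear in a lower bound argument in [4]. What is new is to make *every* connection between groups far away. This removes the case analysis.

## 2. Coordinates

All three problems are invariant under invertible affine maps. After a small shear and a horizontal stretch, we may assume that the $x$-coordinates of the points of $P$ differ pairwise by at least $3$. The *column* of $p\in P$ is the strip $|x-x(p)|\le1$. Different columns are at distance at least $1$.

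Choose $h$ so large that, within all columns, the points of $P$ and all lines through two of them satisfy $|y|\le h-1$. Let $B$ be the band $|y|\le h$. Call a line *steep* if it is vertical or its slope has absolute value at least $2h$.

**Observation.** *Let $s$ be a steep line through $p\in P$, and let $\ell$ be a line through two points of $P$. Then $s\cap B$ lies in the column of $p$. Traversed upward, it crosses $\ell$ from below to above.*

Indeed, on $s\cap B$ we have $|y-y(p)|<2h$, and hence $|x-x(p)|<1$. By the choice of $h$, the lower end of $s\cap B$ is below $\ell$ and the upper end is above $\ell$.

These preparations take linear time after sorting $P$ lexicographically. For the shear $(x,y)\mapsto(x+\lambda y,y)$, choose $\lambda>0$ so that $\lambda$ times the height of $P$ is less than every nonzero gap between consecutive $x$-coordinates. In the new coordinates, let $w$ be the width of $P$, and let $\sigma$ be the largest absolute slope between consecutive points. This bounds the absolute slope between any two points, so $h=\max_p|y(p)|+\sigma(w+1)+1$ works.

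## 3. Paths: proof of Theorem 1

### Step 1. Cover the points by pieces

Write $n=r+4q$ with $1\le r\le4$. Split $P$, from left to right, into a first group of $r$ points and $q$ groups of four. We cover each group by a *piece*, which consists of a *spine* and two vertical rays, its *legs*.

- For a group $a,b,c,d$ in left-to-right order, the spine is the part of the line $bc$ between the vertical lines through $a$ and $d$. The leg at its left end points up if $a$ is on or above the line $bc$, and down otherwise. Thus it contains $a$. The leg at the right end is chosen in the same way and contains $d$.
- For the first group, the spine joins the $r$ points from left to right. One leg points up from the first point, and the other points down from the last point.

The point of $P$ on a leg is its *pivot*. The total number of edges, counting legs, is
$$3q+(r+1)=\lfloor 3n/4\rfloor+2 .$$
No further edge will be added.

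### Step 2. Pair the legs

Call a piece a **U** if its legs point the same way, and a **Z** otherwise. The first piece is a Z. We pair legs by two rules, thinking of paired legs as joined at infinity.

> **(i)** Pair the left leg of every U with the nearest leg to its left that points the same way.

That leg exists because the first piece is a Z. It is a leg of a Z or the right leg of a U, so no leg is used twice. The rule strings the U's that follow a Z, up to the next Z, onto the two legs of that Z. So the pieces now form chains $C_1,\dots,C_m$, ordered from left to right, one for each Z. Each chain has one free upward leg and one free downward leg.

> **(ii)** For $1\le i<m$, pair the free upward legs of $C_i$ and $C_{i+1}$ if $i$ is odd, and their free downward legs if $i$ is even.

Now all the pieces form a single chain.

```
                 .........(ii)..........
....(i).....     :          .(i)..     :
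|          |     |          |    |     |                     |
|          o     o          o    o     o                     o
o-o-o-o    +-o-o-+    +-o-o-+    +-o-o-+    +-o-o-+    +-o-o-+
      |               o                     o     o    o
      |               |                     |     |    |
                      ..........(i)..........     .(ii).

   Z          U          Z          U          U          Z
```
*Figure 1. The pairing, drawn schematically with horizontal spines. Points of $P$ are marked* `o`.

No two pairs of the same direction *interleave*, that is, their four legs never alternate from left to right. A pair of type (i) consists of consecutive legs of its direction, so it interleaves with nothing. Of two pairs of type (ii) with the same direction, one lies entirely to the left of the other.

### Step 3. Tilt the legs

Rotate each paired leg about its pivot to slope $\pm2h$, so that it leans toward its partner. In a group of four, let the ends of the spine slide along the line $bc$ so that they stay attached to the legs. Cut each pair of legs where they meet. Cut the two unpaired legs at the boundary of $B$.

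*Inside $B$.* By the Observation, each leg stays in the column of its pivot, meets its spine only at their common end, and still contains its pivot. The spines lie in $B$ and still contain the other points. So each piece is a simple path that covers its group. Different pieces have disjoint $x$-ranges within $B$, and the legs leave $B$ in their original left-to-right order.

*Above $B$.* Suppose a pair of upward legs crosses the line $y=h$ at $x=s$ and $x=t$, where $s<t$. Above $B$ the two legs form the tent
$$y=h+2h\min(x-s,\;t-x),\qquad s\le x\le t .$$
Since pairs do not interleave, any two of the intervals $[s,t]$ are disjoint or strictly nested. In both cases the tents are disjoint. The same holds below $B$.

We have obtained a noncrossing covering path with $\lfloor 3n/4\rfloor+2$ edges. After sorting, every step takes linear time. ∎

**Remark (cycles).** If $m$ is even, the two unpaired legs point down and belong to $C_1$ and $C_m$. Pairing them creates no interleaving, since the new pair encloses all downward pairs of type (ii). If $m$ is odd, first add a dummy point on the right and cover it by a two-edge Z. Step 3 then gives a noncrossing covering cycle with at most $\lfloor 3n/4\rfloor+4$ edges. Compare [2, Corollary 2].

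## 4. Trees: proof of Theorem 2

In a tree no pairing is needed, because all legs of one direction can end at the same vertex. For use in Section 5, we cover an arbitrary $k$-point subset $K\subseteq P$, keeping the columns and the band of $P$. Theorem 2 is the case $K=P$.

Let $x_0$ be the $x$-coordinate of the leftmost point of $K$. Put $N=(x_0,H)$ and $S=(x_0,-H)$, where $H=(2w+1)h$. Every line from $N$ or $S$ to a point of $K$ is steep. The tree $T$ consists of the following *parts*.

- The edge $NS$ covers the leftmost point.
- Split the other points, from left to right, into triples and at most two leftover points. For a triple $a,b,c$, let $O=N$ if $a$ is on or above the line $bc$, and let $O=S$ otherwise. By the Observation, the line $Oa$ meets the line $bc$ at a point $v$ in the column of $a$, and $a$ lies on the segment $Ov$. The two-edge path $O,v,c$ covers the triple.
- Each leftover point is joined to $N$ by one edge.

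Inside $B$, the $x$-ranges of different parts are at distance at least $1$. Above $B$, the edges lie on distinct lines through $N$, so they meet only at $N$. Below $B$, they likewise meet only at $S$. Hence $T$ is a noncrossing covering tree for $K$. It has
$$k-\lfloor (k-1)/3\rfloor=\lfloor 2k/3\rfloor+1$$
edges and is built in linear time after sorting. ∎

## 5. Rainbow polygons: proof of Theorem 3

Let $K$ consist of one point of each color. Let $T$ be the tree of Section 4, with $e=\lfloor 2k/3\rfloor+1\ge2$ edges. We thicken $T$ into a polygon with $2e$ edges. This step is standard (see [4, Lemma 1]). We include the details to make the thickness explicit.

**Clearance.** The tree avoids $P\setminus K$. Its edges at $N$ or $S$ meet $B$ only in columns of points of $K$. Every other edge lies on a line through two points of $K$, and such a line contains no third point of $P$.

Put $\delta=\min\{1,\operatorname{dist}(T,P\setminus K)\}>0$. The unit disk around a point $p\in P\setminus K$ lies in the intersection of $B$ with the column of $p$, and at most one edge of $T$ meets that region. So $\delta$ can be computed in one left-to-right scan.

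Every edge of $T$ has length at least $1$. Also, disjoint edges are at distance at least $1$. To see this, note that one of the two edges does not end at $N$, so it lies in $y\le h-1$. Likewise, one of them lies in $y\ge -h+1$. Two points at distance less than $1$, one on each edge, would therefore both lie in $B$. But there, different parts of $T$ are at distance at least $1$.

**Thickening.** The edges at a vertex $v$ form $\deg v$ angles, with a full angle at a leaf. There are $2e$ angles in all. Let $\theta$ be the smallest, and put $\varepsilon=(\delta/3)\sin(\theta/2)$. On the bisector of each angle, mark the point at distance $\varepsilon$ from its vertex.

Each side of each edge $uv$ borders one angle at $u$ and one at $v$. Let $u'$ and $v'$ be their marks. Both lie on that side of the line $uv$, or on the line in the case of a leaf. Since $\varepsilon<|uv|\sin(\theta/2)$, we have $\angle vuv'<\theta/2$. So the quadrilateral $uvv'u'$ lies in the wedge at $u$ between $uv$ and $uu'$, and similarly at $v$. It also lies within distance $\varepsilon$ of $uv$.

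The wedges at a common vertex have disjoint interiors. Quadrilaterals of disjoint edges are disjoint, because $2\varepsilon<1$. Hence the $2e$ quadrilaterals meet only along the edges of $T$ and the segments $vv'$. Their outer sides $u'v'$, in the order of a walk around $T$, therefore form a simple closed curve that bounds their union.

This polygon has $2e$ edges and contains $T\supseteq K$. It avoids $P\setminus K$ because $\varepsilon<\delta$. So it is a perfect rainbow polygon, and it is computed in $O(n\log n)$ time. ∎
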